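# Closing lifted toric graphs by Stokes' theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dixon, Madsen and Swann proved that the polygons in the moment graph of a toric Calabi–Yau threefold have closed $G_2$ lifts exactly when $[\omega]\cup[F]=0$. Here $\omega$ is the Kähler form and $F$ is the curvature of a circle bundle. Their proof is a computation with the fan and its triple intersection numbers. We give a short proof without this computation: the height of the lift is the integral of a one-form whose differential is a contraction of $\omega\wedge F$, and Stokes' theorem applies.

## 1. Introduction

### The setting

Let $\Delta\subset\mathbb R^2\times\{1\}$ be a convex lattice polygon, triangulated so that the vertices of each triangle form a basis of $\mathbb Z^3$. Let $B$ be the smooth toric Calabi–Yau threefold whose fan is the cone over this triangulation. The compact subtorus $T=\mathbb R^2/\mathbb Z^2$ with lattice $\mathbb Z^2\times\{0\}$ preserves the holomorphic volume form. Write $X_1,X_2$ for its generating vector fields, and $\iota_i$ for contraction with $X_i$.

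The manifold $B$ is covered by charts $\mathbb C^3$, one for each triangle, with monomial transition maps. It is simply connected, since the complement of a chart has real codimension at least two. In each chart, $T$ acts as the diagonal subgroup of $\mathrm{SU}(3)$. So the set $B^0$ of points with non-trivial stabiliser is the union of the coordinate axes, and $X_1\wedge X_2=0$ on $B^0$.

For $Z\subset B$, let $Z_+$ be the set of points of $Z$ whose chart coordinates are real and non-negative. We identify the trivalent graph $\Gamma=B^0/T$ with $B^0_+\subset B$.

The compact toric divisors $E$ correspond to the interior vertices $u_E$ of the triangulation. Each is a coordinate plane in every chart that it meets. Hence $E_+$ is a compact surface with corners. Its boundary $\partial E_+$ is a loop in $\Gamma$, the *polygon of $E$*.

Let $\omega$ and $F$ be closed $T$-invariant real two-forms on $B$. As $B$ is simply connected, there are functions $\mu_i,\lambda_i$ with

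$$
d\mu_i=\iota_i\omega,\qquad d\lambda_i=-\iota_iF\qquad(i=1,2).
\tag{1}
$$

By averaging, we take them to be $T$-invariant. Put

$$
\alpha=\lambda_1\,d\mu_2-\lambda_2\,d\mu_1 .
$$

The *lift* of a path in $\Gamma$ is the path $(\mu_1,\mu_2,\nu_3)$ in $\mathbb R^3$ obtained by integrating $d\nu_3=\alpha$ along it. Thus a loop $\gamma$ has closed lift exactly when $\oint_\gamma\alpha=0$. This is the lifting rule of [2]. In Section 3 we derive it from the $G_2$ three-form and check that it gives the edge-by-edge recursion used there.

**Theorem.** *For each compact toric divisor $E$, with $E_+$ oriented as in Step 2 below,*

$$
\oint_{\partial E_+}\alpha=\int_E\omega\wedge F.
\tag{2}
$$

*Moreover, the following are equivalent:*

- *(a) $[\omega]\cup[F]=0$ in $H^4(B;\mathbb R)$;*
- *(b) every loop in $\Gamma$ has closed lift;*
- *(c) the polygon of every compact toric divisor has closed lift.*

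### Previous work

Madsen and Swann [8] associated trivalent graphs to $G_2$-manifolds with a multi-Hamiltonian three-torus action. Condition (a) is the topological hypothesis under which Foscolo, Haskins and Nordström [4] construct $G_2$ metrics on circle bundles over asymptotically conical Calabi–Yau threefolds.

The equivalence of (a) and (c), for $\omega$ Kähler and $F$ a curvature form, is the theorem of Dixon, Madsen and Swann [2, Theorem 4.3]. Their proof, the only one I know of, also yields (2) up to sign. It has four stages:

1. Expand $[\omega]$ and $[F]$ in toric divisors.
2. Derive the linear relation for each quadrilateral of the triangulation, and from it the triple intersection numbers.
3. Prove two summation lemmas [2, Lemmas 4.2 and 4.4], and use them to add up the changes of height around a polygon.
4. Compute $E^3$, expand $[\omega]\cdot[F]\cdot E$ separately, and compare the two sums.

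It also uses, without proof, the fact that compact divisors detect $H^4(B;\mathbb R)$.

### What is new

The contribution of this note is the proof. All four stages are replaced by the pointwise identity (3) and one application of Stokes' theorem. We use no presentation of the cohomology, no relations between rays, no intersection numbers and no result of [2]. We need neither positivity of $\omega$ nor integrality of $F$. The proof that (a) implies (b) also works for non-toric bases.

The ingredients are classical. For $F=\omega$, formula (2) is the familiar equality between the volume of a toric surface and the area of its moment polygon; see [3], and [6] for degenerate forms. Identity (3) is an elementary instance of the principle that moment maps for two forms give one for their product; compare [9]. The fact about $H^4$ is also known, since Hausel and Sturmfels [5, Section 3] show that a semi-projective toric manifold has the cohomology of its compact core. We include the standard contraction argument for it as Step 3.

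Besides basic facts about toric varieties [1, Chapter 3] and the theorems of Stokes and de Rham, we use only Łojasiewicz's triangulation theorem [7]: a real analytic manifold can be triangulated so that finitely many given closed analytic subsets are subcomplexes. It enters only in Step 3.

## 2. Proof of the theorem

### Step 1. The identity

The functions $\mu_i,\lambda_i$ are invariant, so $\iota_j\,d\mu_i=\iota_j\,d\lambda_i=0$. By (1) and the Leibniz rule,

$$
\begin{aligned}
\iota_2\iota_1(\omega\wedge F)
&=\iota_2\,(d\mu_1\wedge F-\omega\wedge d\lambda_1)\\
&=d\mu_1\wedge d\lambda_2-d\mu_2\wedge d\lambda_1
=d\alpha .
\end{aligned}
\tag{3}
$$

### Step 2. Proof of (2)

The dense orbit in $E$ is the complex torus with lattice $\mathbb Z^3/\mathbb Zu_E$. Since $u_E$ has last coordinate $1$, the lattice $\mathbb Z^2\times\{0\}$ of $T$ maps isomorphically onto this quotient. So the orbit is $(\mathbb C^*)^2$, with polar coordinates $\rho_ke^{2\pi\mathrm i s_k}$ in which $X_k=\partial/\partial s_k$. The interior of $E_+$ is $\{s_1=s_2=0\}$.

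Orient $E_+$ by $d\rho_2\wedge d\rho_1$. The form $ds_1\wedge ds_2\wedge d\rho_2\wedge d\rho_1$ gives the complex orientation of $E$. By invariance, the restriction of $\omega\wedge F$ to the orbit is this form times a function of $\rho_1,\rho_2$ alone. The orbit has full measure in $E$, so integrating over $s_1,s_2\in[0,1]$ gives the first equality in

$$
\int_E\omega\wedge F
=\int_{E_+}\iota_2\iota_1(\omega\wedge F)
=\int_{E_+}d\alpha
=\oint_{\partial E_+}\alpha .
$$

The other two are (3) and Stokes' theorem.

### Step 3. The compact toric divisors span $H_4(B;\mathbb R)$

Let $\sigma$ be the cone over $\Delta$, and let $m_1,\dots,m_N$ be non-zero generators of the semigroup $\sigma^\vee\cap\mathbb Z^3$. Their characters define the resolution map

$$
p=(\chi^{m_1},\dots,\chi^{m_N})\colon B\longrightarrow\mathbb C^N
$$

onto the affine toric variety of $\sigma$. It is proper, because the fan of $B$ subdivides $\sigma$ [1, Theorem 3.4.11]. The fibre $K=p^{-1}(0)$ is therefore compact. It is also invariant under $(\mathbb C^*)^3$, so it is a finite union of compact toric divisors, curves and points.

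Triangulate $B$ so that all orbit closures are subcomplexes. Then $K$ is a deformation retract of an open neighbourhood $U$. Since $p$ is proper, $U$ contains $\{|p|<\varepsilon\}$ for some $\varepsilon>0$.

Choose a lattice point $v$ in the interior of $\sigma$, so that $\langle m_k,v\rangle\ge1$ for all $k$. The one-parameter subgroup $t\mapsto t^v$ satisfies

$$
|p(t^v\cdot x)|\le t\,|p(x)|\qquad(0<t\le1).
$$

It therefore moves any cycle into $U$. Hence every $4$-cycle in $B$ is homologous to a simplicial $4$-cycle in $K$.

Such a cycle is supported on the compact divisors. Distinct divisors meet in real dimension at most two, so they share no $3$-simplex. The part of the cycle in each divisor $E$ is thus itself a cycle, and so is a multiple of $[E]$.

### Step 4. The equivalences

By de Rham's theorem and Step 3, (a) holds exactly when $\int_E\omega\wedge F=0$ for every compact toric divisor $E$. By (2), this is (c). This proves the theorem of [2].

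Clearly (b) implies (c). Finally, assume (a) and write $\omega\wedge F=d\eta$, with $\eta$ invariant by averaging. On invariant forms, $d$ anticommutes with $\iota_i$. So (3) shows that $\alpha-\iota_2\iota_1\eta$ is closed, and hence exact. It agrees with $\alpha$ along $\Gamma$, where $X_1\wedge X_2=0$. This gives (b). ∎

The last paragraph uses no toric geometry. On any manifold with a two-torus action and $b_1=0$, it shows that (a) forces every loop in the locus $X_1\wedge X_2=0$ to have closed lift.

## 3. The lifting rule

We now check that the lift defined in Section 1 is the lift of [2]. This also reproves the cohomological edge formulas of [2, Section 3]. Up to the end of the proof of the Proposition, $B$ may be any $T$-manifold with closed invariant two-forms $\omega,F$ and invariant functions satisfying (1).

### From the three-form

Let $M\to B$ be a circle bundle with vertical generator $U_3$ and invariant connection $\theta$ of curvature $F$. Omitting pull-backs, the $G_2$ three-form has the shape

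$$
\varphi=\theta\wedge\omega+\Psi,
$$

where $\Psi$ is an invariant three-form on $B$. In the conventions of [2], the other torus generators $U_1,U_2$ project to $X_2,-X_1$, and satisfy $\theta(U_1)=\lambda_2$ and $\theta(U_2)=-\lambda_1$.

The multi-moment map is defined by $d\nu_i=\varphi(U_j,U_k,\cdot)$ for cyclic $(ijk)$. Since $\omega(X_1,X_2)=\iota_2\,d\mu_1=0$, these equations read

$$
d\nu_1=d\mu_1,\qquad d\nu_2=d\mu_2,\qquad d\nu_3=\alpha+\Psi(X_1,X_2,\cdot).
$$

The last term vanishes over the graph, which leaves $d\nu_3=\alpha$. This rule makes sense along paths whether or not $\varphi$ is closed.

### Along one edge

Let $\gamma\colon[0,1]\to B$ be a path between $T$-fixed points $b$ and $c$. Suppose $r_1X_1+r_2X_2$ vanishes along $\gamma$, where $r\in\mathbb Z^2$ is primitive. Choose $z\in\mathbb Z^2$ with $\det(r,z)=1$. Let $C$ be the $2$-cycle $(s,\tau)\mapsto\exp(sz)\cdot\gamma(\tau)$, for $s,\tau\in[0,1]$. Put $Jr=(-r_2,r_1)$.

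**Proposition.** *The function $\langle r,\lambda\rangle$ is constant along $\gamma$, and*

$$
\mu(c)-\mu(b)=\Big(\int_C\omega\Big)Jr,\qquad
\lambda(c)-\lambda(b)=-\Big(\int_CF\Big)Jr,\qquad
\int_\gamma\alpha=\Big(\int_C\omega\Big)\langle r,\lambda\rangle .
$$

*Proof.* The form $\alpha$ and the covector $Jr=\det(r,\cdot)$ do not depend on the choice of oriented basis of the lattice of $T$. So we may assume $r=(1,0)$ and $z=(0,1)$.

Then $X_1=0$ along $\gamma$. Hence $\mu_1$ and $\lambda_1$ are constant there, and $\alpha=\lambda_1\,d\mu_2$. Integrating over $s$ gives

$$
\int_C\omega=\int_\gamma\iota_2\omega=\int_\gamma d\mu_2,
\qquad
\int_CF=\int_\gamma\iota_2F=-\int_\gamma d\lambda_2 .
$$

The three formulas follow. ∎

These are equations (3.7)–(3.10) of [2]. Given initial values at one vertex, they determine the lifts of successive compact edges from $[\omega]$ and $[F]$ alone.

### Around a polygon

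Return to the toric setting. Let $u_1,\dots,u_m$ be the neighbours of $u_E$ in anticlockwise order. Let $q_j$ be the fixed point of the triangle $u_Eu_ju_{j+1}$, with indices modulo $m$.

For the edge from $q_{j-1}$ to $q_j$, take $r=u_j-u_E$ and $z=u_E-u_{j-1}$. In the chart at $q_{j-1}$, the edge runs outwards along a coordinate axis, on which $z$ acts with weight $-1$. So $C$ is the corresponding toric curve with its complex orientation.

The Proposition is now exactly the recursion (4.5)–(4.6) of [2]. The quantity $\nu_3(q_{m+1})-\nu_3(q_1)$ in [2, Theorem 4.3] is therefore the integral of $\alpha$ around the polygon of $E$, as required.

**The sign.** The edge dual to $u_Eu_j$ is approached as $(\log\rho_1,\log\rho_2)$ tends to infinity in the direction $u_E-u_j$. So the order $q_1,\dots,q_m$ is anticlockwise in these coordinates, which is opposite to our orientation of $\partial E_+$. Hence

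$$
\nu_3(q_{m+1})-\nu_3(q_1)=-\int_E\omega\wedge F .
$$

As a check, take $E=\mathbb{CP}^2$ in its canonical bundle, with both classes equal to the hyperplane class. Start from $\lambda=0$ and use $r=(1,0),(0,1),(-1,-1)$ in turn. The changes of height are $0,-1,0$, with sum $-1$. The opposite sign appears in [2, (4.7)], where $u_{j-1}$ is written in place of $u_{j+1}$. This does not affect the closing criterion.

**The quantifier.** The criterion concerns all the polygons, as does the proof in [2]. One polygon need not suffice. In the resolution studied in [2, Example 5.4], the divisor $D_1$ meets the compact divisor $E_1$ in a curve and misses $E_2$. For $\omega$ Kähler and $[F]=[D_1]$, formula (2) shows that the polygon of $E_2$ has closed lift, while that of $E_1$ does not.
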